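\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}

\title{Local characterisation of normality by Student's law at a single sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $t$-test tolerates non-normality well, but can non-normality leave no trace on it? It is an old question whether a population must be normal if its $t$-statistic has Student's distribution at one fixed sample size $n$. We solve the linearised form of this problem for every $n\neq5$. For $n=3$ and all $n\ge6$, the only perturbation of the normal law that leaves the null distribution unchanged to first order is a change of scale. For $n=2$ and $n=4$ there are infinitely many others.

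It follows that for $n=3$ and $n\ge6$, Student's law characterises normality locally in every real-analytic parametric family, singular or not. The proofs rest on showing that the Gegenbauer polynomial of degree two shares no zero with any other member of its family. The question for unrestricted populations is not settled here, and neither is the linearised question for $n=5$, which we reduce to the zeros of an explicit sequence.

\medskip\noindent
\emph{Key words and phrases:} Characterisation of distributions, Gegenbauer polynomials, $p$-adic valuation, robustness, Student's $t$-test.
\end{abstract}

\section{Introduction}
Let $X_1,\ldots,X_n$ be independent with common law $F$, and let $T$ be the one-sample $t$-statistic. Call $F$ \emph{$n$-exact} if $T\sim t_{n-1}$. Centred normal laws are $n$-exact for every $n$. For $n=2$ there are other examples \citep{mauldon1956}, and the problem of describing the exact laws is the subject of \citet{bondesson1983}. We study it near the normal law, using a single value of $n$.

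\medskip\noindent
\textbf{Four observations and a polynomial of degree eight.}
Write $\phi$ for the standard normal density. For small $\epsilon>0$, consider the density
\begin{equation}\label{eq:example}
\phi(x)\{1+\epsilon(2x^8-35x^6+150x^4-150x^2+15)\}.
\end{equation}
Its total variation distance from the normal family is of order $\epsilon$. Yet with four observations, the law of $T$ is within $O(\epsilon^2)$ of $t_3$ (see Example~\ref{ex:four}). The first-order error in the size of the test vanishes at all levels simultaneously.

One might expect every sample size to have such a blind spot, perhaps at a much higher degree. We show that there is none when $n=3$ or $n\ge6$, whatever the smoothness or tails of the perturbation.

\subsection{Relation to common zeros of orthogonal polynomials}
After linearisation, the problem concerns averages of a function over subspheres of a fixed radius. Whether such averages determine the function depends on the zeros of Gegenbauer polynomials \citep{ungar1954,schneider1969}. Only countably many radii are exceptional, but ours is one of them, because $T$ is scale invariant. We must therefore decide whether a zero of the polynomial of degree two can recur at another degree.

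For Legendre polynomials, which correspond to $n=3$, this is a case of Stieltjes' conjecture that no two of them have a common non-zero root. That case was treated by \citet{mangoubi2019}, who extended arithmetic arguments of Holt and Ille. The idea of using divisibility comes from this line of work, and we include a short proof for $n=3$ only for completeness. Our contribution is an argument covering all $n\ge6$, in which the prime is chosen according to $n$.

\subsection{Other related work}
Corrections to Student's law for skewness and kurtosis were computed by \citet{gayen1949}. These describe a few particular perturbations, whereas we consider all of them. The view of $T$ as an angle on the sphere, which we use throughout, was developed for non-normal data by \citet{hotelling1961} and \citet{efron1969}. \citet{kotlarski1966} characterised normality through the joint law of several Student-type ratios, and \citet{gine1997} determined when $T$ is asymptotically standard normal. Here only the law of one statistic at one sample size is given.

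\subsection{Organisation of the paper}
Section~\ref{sec:stat} contains the statistical results. In Section~\ref{sec:zeros} we state the theorem on Gegenbauer polynomials behind them and explain its proof. Section~\ref{sec:discuss} sets out what remains open. The appendix contains the proofs.

\section{Departures from normality}\label{sec:stat}
Let $\gamma:=\cN(0,1)$, $X:=(X_1,\ldots,X_n)^T$ and $u:=(1,\ldots,1)^T/\sqrt n$. Put $U:=u^TX/\|X\|_2$, with $U:=0$ if $X=0$. Then $T=\sqrt{n-1}\,U/\sqrt{1-U^2}$. Thus $F$ is $n$-exact precisely when $U$ has the law $w$ of the first coordinate of a uniform point on $S^{n-1}$.

\subsection{First-order perturbations}
For a finite signed measure $\nu$ on $\R$, let $\cL\nu$ be the image of $\nu\otimes\gamma^{\otimes(n-1)}$ under $U$. If $F=\gamma+\epsilon\nu$, then the law of $U$ is $w+n\epsilon\,\cL\nu+O(\epsilon^2)$ in total variation. A change of scale corresponds to $\nu=(x^2-1)\gamma$.

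\begin{thm}\label{thm:kernel}
Let $n=3$ or $n\ge6$. A finite signed measure $\nu$ satisfies $\cL\nu=0$ if and only if $\nu=c(x^2-1)\gamma$ for some $c\in\R$. For $n=2$ and $n=4$, the kernel of $\cL$ is infinite-dimensional.
\end{thm}

The result has a likelihood interpretation. In a regular model through $\gamma$ with score $h$, the score of $T$ is $\E\{\sum_ih(X_i)\,|\,T\}$, which is the density of $n\cL(h\gamma)$ with respect to $w$, evaluated at $U$. So for $n=3$ and $n\ge6$, the statistic $T$ carries positive Fisher information about every direction other than scale.

Taking $\nu=H-\gamma$ gives an exact statement about samples with one aberrant observation.

\begin{cor}\label{cor:one}
Let $n=3$ or $n\ge6$. Suppose $X_1\sim H$ and $X_2,\ldots,X_n\sim\gamma$ are independent. Then $T\sim t_{n-1}$ if and only if $H$ has density $(1-c+cx^2)\phi(x)$ for some $c\in[0,1]$.
\end{cor}

We now outline why Theorem~\ref{thm:kernel} holds. Let $G_m$ be the polynomial of degree $m$ that is orthogonal to lower degrees under $w$ and has $G_m(1)=1$. Define
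\[
\lambda_m:=G_m(1/\sqrt n).
\]
Let $\cK\nu$ be the image of $\nu\otimes\gamma^{\otimes(n-1)}$ under $X_1/\|X\|_2$. Rotational symmetry in the last $n-1$ coordinates gives
\begin{equation}\label{eq:multiplier}
\int G_m\,d\cL\nu=\lambda_m\int G_m\,d\cK\nu .
\end{equation}
The map $\cK$ is injective, so information is lost only at degrees for which $\lambda_m=0$. Since $G_2(x)=(nx^2-1)/(n-1)$, we always have $\lambda_2=0$, and this accounts for scale.

Every further zero gives a further element of the kernel. Write $G_m(x)=\sum_jg_{mj}x^j$, let $R^2\sim\chi_n^2$, and put
\begin{equation}\label{eq:hm}
h_m(x):=\sum_j\frac{g_{mj}}{\E R^j}\,x^j .
\end{equation}
The length and direction of a standard normal vector are independent, so $\cK(h_m\gamma)=G_mw$. Hence $\cL(h_m\gamma)=\lambda_mG_mw$.

\begin{ex}\label{ex:four}
For $n=4$, the polynomial $G_8$ is proportional to $256x^8-448x^6+240x^4-40x^2+1$, which vanishes at $1/2$. The moments $\E R^j$ for $j=2,4,6,8$ are $4$, $24$, $192$ and $1920$. Substitution in \eqref{eq:hm} gives a multiple of the polynomial in \eqref{eq:example}.
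\end{ex}

\subsection{Parametric families}
In many families, finite normal mixtures among them, the scores at the normal law are linearly dependent. A first-order calculation does not then suffice. The next result needs no condition on the scores.

Call $(F_\eta)$ an \emph{analytic family} if $\eta\mapsto F_\eta$ is a real-analytic map from an open subset of $\R^k$ to the finite signed measures on $\R$ with the total variation norm.

\begin{thm}\label{thm:analytic}
Let $n=3$ or $n\ge6$. Let $(F_\eta)$ be an analytic family and suppose $F_{\eta_0}$ is a centred normal law. Then $\eta_0$ has a neighbourhood in which every $n$-exact probability law $F_\eta$ is a centred normal law.
\end{thm}

Examples include exponential families at interior parameter values, normal mixtures with a fixed number of components, and contamination of $\gamma$ by finitely many arbitrary fixed laws. Allowing signed measures ensures that zero mixture weights are interior points.

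For even $n$ we also have a global statement, for the class containing \eqref{eq:example}.

\begin{prop}\label{prop:poly}
Let $n\ge4$ be even. If $F$ has density $P\phi$ for a non-constant polynomial $P$, then $F$ is not $n$-exact.
\end{prop}

\section{Zeros of Gegenbauer polynomials}\label{sec:zeros}
The numbers $\lambda_m$ oscillate in sign, and their large-$m$ approximation does not tell us whether one of them is exactly zero. We decide this arithmetically.

\begin{thm}\label{thm:zeros}
Let $m\ge0$.
\begin{enumerate}[(i)]
\item If $n=3$ or $n\ge6$, then $\lambda_m=0$ if and only if $m=2$.
\item If $n=2$, then $\lambda_m=0$ if and only if $m\equiv2\pmod4$.
\item If $n=4$, then $\lambda_m=0$ if and only if $m\equiv2\pmod3$.
\end{enumerate}
\end{thm}

Part (i) has a geometric form. Consider harmonic polynomials on $\R^n$ that are invariant under rotations about the first axis. Among these, only multiples of $nx_1^2-\|x\|_2^2$ vanish on the cone $nx_1^2=\|x\|_2^2$.

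\subsection{Six or more observations}\label{sec:large}
Write $d:=n-1$. We use the classical representation
\begin{equation}\label{eq:hyp}
G_m(x)={}_2F_1\Bigl(-\frac m2,\frac{m+d-1}2;\frac d2;1-x^2\Bigr),\qquad 0<x\le1.
\end{equation}
Thus $G_m(x)=S_m(1-x^2)$, where
\[
S_m(z):=\sum_{j\ge0}\frac{\prod_{i=0}^{j-1}(2i-m)(2i+m+d-1)}{2^j\,j!\,\prod_{i=0}^{j-1}(d+2i)}\,z^j .
\]
At $z=d/n$, the first two terms sum to $(2-m)(m+n)/(2n)$. Every later term contains $(2-m)(m+n)$ as its factor with $i=1$. We may therefore remove the known zero and write
\begin{equation}\label{eq:factor}
S_m(d/n)=\frac{(2-m)(m+n)}{2n}\Bigl(1+\sum_{k\ge1}\tau_k\Bigr),
\end{equation}
where, with $I_k:=\{0,\ldots,k\}\setminus\{1\}$,
\begin{equation}\label{eq:tau}
\tau_k:=\frac{\prod_{i\in I_k}(2i-m)(2i+m+d-1)}{2^k\,(k+1)!\,\prod_{i=1}^{k}(d+2i)}\Bigl(\frac dn\Bigr)^k .
\end{equation}
If some prime divides every $\tau_k$, the bracket in \eqref{eq:factor} is congruent to one and cannot vanish. For odd $m$ the sum is infinite and has to be read $p$-adically. Below, $v=v_p$ is the $p$-adic valuation, with $v(0)=\infty$.

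\begin{lem}\label{lem:criterion}
Let $m\neq2$. Suppose that for some prime $p$ we have $v(\tau_k)\to\infty$ and $1+\sum_{k\ge1}\tau_k\neq0$ in $\Q_p$. Then $\lambda_m\neq0$.
\end{lem}

The factor $d^k$ in \eqref{eq:tau} suggests taking $p$ to divide $d$. The difficulty is that one of the numbers $d+2i$ may be divisible by a very high power of $p$. The next lemma shows that this does no harm if $p$ accounts for a large enough part of $d$.

\begin{lem}\label{lem:val}
Let $q=p^e$ be the exact power of the prime $p$ dividing $d$. Suppose that either
\begin{itemize}
\item[(A)] $p$ is odd and $q^q>(q+1)(d+2q)$, or
\item[(B)] $p=2$, $q\ge8$ and $(q/4)^{q/2}>(d+q)/2$.
\end{itemize}
Then for every $m$, we have $v(\tau_k)>0$ for all $k\ge1$, and $v(\tau_k)\to\infty$.
\end{lem}

An integer whose prime-power factors are all small is itself small, and so a suitable prime nearly always exists.

\begin{lem}\label{lem:prime}
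Unless $d\in\{1,2,3,4,6,12,24\}$, some prime satisfies (A) or (B).
\end{lem}

For $d\in\{6,12,24\}$ the prime $3$ works after a separate examination of $\tau_3$ and $\tau_4$. This covers all $n\ge6$.

\subsection{Fewer than six observations}\label{sec:small}
For $n=2$ and $n=4$, the $G_m$ are Chebyshev polynomials, and $\arccos(1/\sqrt n)$ is a rational multiple of $\pi$. This produces the periodic zeros in Theorem~\ref{thm:zeros}. For $n=3$ we work with the prime $2$ and read the hypergeometric sum from its last term backwards.

Neither argument applies to $n=5$. There the numbers $A_m:=5^{m/2}\lambda_m$ satisfy
\begin{equation}\label{eq:five}
(m+3)A_{m+1}=(2m+3)A_m-5mA_{m-1},\qquad A_0=A_1=1,
\end{equation}
and begin $1,1,0,-2,-3,1,11,15,-13,-77,-86$. The one-dimensional description of the kernel in Theorem~\ref{thm:kernel} holds for $n=5$ if and only if $A_2$ is the only zero of this sequence. We have not been able to decide whether it is.

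\section{Discussion}\label{sec:discuss}
We have asked how much the null distribution of the $t$-statistic at one sample size reveals about the population. For $n=3$ and every $n\ge6$, we have shown that it:
\begin{enumerate}[(i)]
\item responds at first order to every perturbation of the normal law other than rescaling (Theorem~\ref{thm:kernel});
\item determines the law of a single aberrant observation up to an explicit one-parameter family (Corollary~\ref{cor:one});
\item characterises normality locally in every analytic family (Theorem~\ref{thm:analytic}).
\end{enumerate}

These results fall short of a characterisation among all populations. The neighbourhood in Theorem~\ref{thm:analytic} depends on the family. Our argument therefore excludes neither exact laws far from the normal, nor exact laws that approach it with ever finer oscillations. It would be interesting to know whether either kind exists, and whether Proposition~\ref{prop:poly} extends to odd $n$. The zeros of \eqref{eq:five} are the only gap in the linearised problem.

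\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:kernel} and Corollary~\ref{cor:one}}
The function $\theta\mapsto G_m(u^T\theta)$ is a spherical harmonic of degree $m$ on $S^{n-1}$. Average it over the orthogonal maps that fix the first axis. The result is a harmonic of the same degree depending only on $\theta_1$, and so is a multiple of $G_m(\theta_1)$. Evaluation at $\theta=(1,0,\ldots,0)$ shows that the multiple is $G_m(u_1)=\lambda_m$. The measure $\nu\otimes\gamma^{\otimes(n-1)}$ is invariant under these maps and gives no mass to the origin. This proves \eqref{eq:multiplier}.

Next we check that $\cK$ is injective. The measure $\cK\nu$ determines the image of $\nu\otimes\gamma^{\otimes(n-1)}$ under $X_1/Y$, where $Y^2:=\sum_{i\ge2}X_i^2$. The mass of this image at zero is $\nu(\{0\})$. On each open half-line, taking logarithms of absolute values turns division by $Y$ into convolution with the law of $-\log Y$. Its characteristic function
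\[
\E Y^{-it}=2^{-it/2}\,\Gamma\{(d-it)/2\}/\Gamma(d/2)
\]
has no real zeros. Thus $\nu$ is determined.

Now let $n=3$ or $n\ge6$, and suppose $\cL\nu=0$. By \eqref{eq:multiplier} and Theorem~\ref{thm:zeros}, we have $\int G_m\,d\cK\nu=0$ for all $m\ne2$. Polynomials are dense in $C[-1,1]$, so $\cK\nu$ is a multiple of $G_2w=\cK(h_2\gamma)$. As $h_2=(x^2-1)/d$, injectivity gives $\nu=c(x^2-1)\gamma$. The converse follows from $\cL(h_2\gamma)=\lambda_2G_2w=0$. For $n=2$ and $n=4$, infinitely many $\lambda_m$ vanish, and the corresponding measures $h_m\gamma$ are linearly independent elements of the kernel.

For the corollary, $T\sim t_{n-1}$ if and only if $\cL(H-\gamma)=0$. The function $1+c(x^2-1)$ is non-negative exactly when $c\in[0,1]$. \qed

\subsection{Proof of Theorem~\ref{thm:analytic}}
We use two standard facts. First, the common zero set of any collection of real-analytic functions on an open subset of $\R^k$ is locally the common zero set of finitely many of them \citep{frisch1967}. Second, if $\eta_0$ lies in the closure of a semi-analytic set, then there is an analytic curve $\eta(s)$ with $\eta(0)=\eta_0$ that lies in the set for all small $s>0$. This is the curve selection lemma \citep{lojasiewicz1965}.

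By scale invariance we may assume $F_{\eta_0}=\gamma$. For $\eta$ near $\eta_0$, define $\sigma_\eta^2>0$ by
\[
\int e^{-x^2/2}\,dF_\eta(x)=(1+\sigma_\eta^2)^{-1/2},
\]
and put $D_\eta:=F_\eta-\cN(0,\sigma^2_\eta)$. Then $D_{\eta_0}=0$ and $\int e^{-x^2/2}\,dD_\eta=0$. Let $E_\eta$ be the image of $F_\eta^{\otimes n}$ under $U$, minus $w$. Both $D$ and $E$ are analytic in total variation. By the first fact, the set $\{\eta:E_\eta=0,\ D_\eta\ne0\}$ is semi-analytic near $\eta_0$.

If the theorem fails, then $\eta_0$ is in the closure of this set, and we may choose a curve $\eta(s)$ as above. Write $D_{\eta(s)}=s^j\nu+O(s^{j+1})$ with $j\ge1$ and $\nu\neq0$. The law $\cN(0,\sigma^2_{\eta(s)})$ is $n$-exact and equals $\gamma+O(s)$. Expanding the product measure about it gives
\[
0=E_{\eta(s)}=ns^j\cL\nu+O(s^{j+1}).
\]
Theorem~\ref{thm:kernel} now shows that $\nu=c(x^2-1)\gamma$. But then
\[
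0=\int e^{-x^2/2}\,d\nu=c\,(2^{-3/2}-2^{-1/2}),
\]
so $\nu=0$, a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:poly}}
Let $P$ have degree $k\ge1$ and put $M:=kn$. It suffices to show that $\E_FG_M(U)\neq0$. With $\theta$ uniform on $S^{n-1}$ and independent of $R$,
\[
\E_FG_M(U)=\E\Bigl\{G_M(u^T\theta)\prod_{i=1}^nP(R\theta_i)\Bigr\}.
\]
The function $G_M(u^T\theta)$ is orthogonal to polynomials of degree below $M$. It is also a positive multiple of the reproducing kernel at $u$ for harmonics of degree $M$. The right-hand side is therefore a non-zero multiple of the value at $u$ of the harmonic projection of $\prod_ix_i^k$.

For $n\ge3$, the harmonic projection of a homogeneous polynomial $Q$ agrees on the sphere with a non-zero multiple of $Q(\partial)\|x\|_2^{2-n}$ \citep[Chapter~5]{axler2001}. Moreover, $\|x\|_2^{2-n}$ is a positive multiple of $\int_0^\infty t^{n-3}e^{-t^2\|x\|_2^2/2}\,dt$. Differentiating under the integral, we find that $\E_FG_M(U)$ is a non-zero multiple of
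\[
\int_0^\infty t^{M+n-3}\,\mathrm{He}_k(t/\sqrt n)^n\,e^{-t^2/2}\,dt,
\]
where $\mathrm{He}_k$ is the Hermite polynomial of degree $k$. This integral is positive when $n$ is even. \qed

\subsection{Proof of Lemma~\ref{lem:criterion}}
As $G_m^2$ is even and has rational coefficients, $G_m(x)^2=W_m(1-x^2)$ for some polynomial $W_m\in\Q[z]$. In particular, $W_m(d/n)=\lambda_m^2$. By \eqref{eq:hyp}, we have $S_m(z)^2=W_m(z)$ as formal power series.

Since $v(\tau_k)\to\infty$, the series $S_m(d/n)$ converges in $\Q_p$. Its sum is given by \eqref{eq:factor} and so is non-zero. Convergent series in $\Q_p$ may be multiplied term by term, so the square of this sum is the rational number $W_m(d/n)$. Hence $\lambda_m^2\neq0$. \qed

\subsection{Proof of Lemma~\ref{lem:val}}
Let $a_1,\ldots,a_k$ be integers in arithmetic progression, with common difference prime to $p$. Then
\begin{equation}\label{eq:ap}
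v(k!)\le v(a_1\cdots a_k)\le v\{(k-1)!\}+\max_iv(a_i).
\end{equation}
The lower bound holds because at least $\lfloor k/p^j\rfloor$ of the terms are divisible by $p^j$, for each $j$. For the upper bound, let $i_0$ attain the maximum. For $i\neq i_0$ we have $v(a_i)\le v(a_i-a_{i_0})=v(i-i_0)$, and $\prod_{i\neq i_0}|i-i_0|$ divides $(k-1)!$. Note also that $p$ does not divide $n=d+1$.

\medskip\noindent
\emph{Odd $p$.} Put $\mu_k:=\max_{1\le i\le k}v(d+2i)$. Apply the lower bound in \eqref{eq:ap} to the two progressions indexed by $i=2,\ldots,k$ in the numerator of \eqref{eq:tau}, and the upper bound to the progression in the denominator. This gives
\begin{equation}\label{eq:odd}
\begin{split}
v(\tau_k)&\ge ke+2v\{(k-1)!\}-v\{(k+1)!\}-v\{(k-1)!\}-\mu_k\\
&=ke-v\{k(k+1)\}-\mu_k .
\end{split}
\end{equation}
As $k$ and $k+1$ are coprime, $p^{v\{k(k+1)\}}\le k+1$.

If $k<q$, then $v(d+2i)=v(i)$ for $1\le i\le k$, so $p^{\mu_k}\le k$. Since $q^k\ge3^k>k(k+1)$, we obtain $v(\tau_k)>0$. For every $k$ we also have $p^{\mu_k}\le d+2k$, and therefore
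\begin{equation}\label{eq:oddlarge}
p^{v(\tau_k)}\ge\frac{q^k}{(k+1)(d+2k)} .
\end{equation}
For $k\ge3$, the denominator grows by a factor of at most $(5/4)(4/3)<3$ at each step, so the right-hand side increases to infinity. So far we have used only that $p$ is an odd prime dividing $d$. Under (A), the right-hand side exceeds one at $k=q$, which completes this case.

\medskip\noindent
\emph{The prime $2$.} Here $m$ and $m+d-1$ have opposite parity, so one of the two progressions in the numerator of \eqref{eq:tau} consists of even numbers. Halving its $k$ terms and applying \eqref{eq:ap} shows that the numerator has valuation at least $k+v\{(k-1)!\}$. With $\mu_k':=\max_{1\le i\le k}v(d/2+i)$, the denominator has valuation at most
\[
2k+v\{(k+1)!\}+v\{(k-1)!\}+\mu_k' .
\]
Since $v\{(k+1)!\}\le k$, we get $v(\tau_k)\ge k(e-2)-\mu'_k$.

If $k<q/2$, then $v(d/2+i)=v(i)$ for $1\le i\le k$. Thus $\mu'_k<k$, and $v(\tau_k)>0$ because $e\ge3$. If $k\ge q/2$, we use
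\[
2^{v(\tau_k)}\ge\frac{(q/4)^k}{d/2+k}.
\]
The right-hand side increases to infinity, and by (B) it exceeds one at $k=q/2$. \qed

\subsection{Proof of Lemma~\ref{lem:prime}}
Write $d=2^ed'$ with $d'$ odd. Let $r$ be the largest prime power dividing $d'$, with $r:=1$ if $d'=1$. As $d'$ is a product of distinct odd numbers not exceeding $r$, we have $d'\le r!!\le r^{(r-1)/2}$.

Suppose first that $r\ge5$ and $2^e\le4r$. We verify (A) with $q=r$. If $r=5$, then $d\le300$, and $(r+1)(d+2r)\le1860<5^5$. If $r\ge7$, then $d+2r\le5r^{(r+1)/2}$, and so
\[
(r+1)(d+2r)\le\tfrac{40}{7}\,r^{(r+3)/2}<r^{(r+5)/2}\le r^r .
\]

Suppose next that $q:=2^e>4r$. Then $q\ge8$ and $q/4\ge r+1$. Hence
\[
(q/4)^{q/2-1}\ge(r+1)^{2r+1}>2(r^r+1)\ge2(d'+1).
\]
Multiplying by $q/4$ gives (B).

In the remaining cases $r\in\{1,3\}$ and $2^e\le4r$. These are $d\in\{1,2,4\}$ and $d\in\{3,6,12,24\}$. \qed

\subsection{Proof of Theorem~\ref{thm:zeros}}
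For $n=2$ we have $\lambda_m=\cos(m\pi/4)$. For $n=4$ we have
\[
\lambda_m=\frac{\sin\{(m+1)\pi/3\}}{(m+1)\sin(\pi/3)} .
\]
These formulas give (ii) and (iii). We know that $\lambda_2=0$ for every $n$, so let $m\neq2$. If $v(\tau_k)>0$ for all $k$ and $v(\tau_k)\to\infty$, then $1+\sum_k\tau_k$ is a $p$-adic unit. Lemmas~\ref{lem:criterion}--\ref{lem:prime} thus prove (i) except when $d\in\{2,6,12,24\}$.

\subsubsection{The cases $d=6$, $12$ and $24$}
Take $p=q=3$. The proof of Lemma~\ref{lem:val} gives $v(\tau_1),v(\tau_2)>0$. As $3^5>6(d+10)$, the bound \eqref{eq:oddlarge} gives $v(\tau_k)>0$ for $k\ge5$, and $v(\tau_k)\to\infty$. Next, $\mu_3=\mu_4=v(d+6)\le2$. By \eqref{eq:odd},
\[
v(\tau_4)\ge2,\qquad v(\tau_3)\ge2-v(d+6).
\]
For $d=6$ and $d=24$ we have $v(d+6)=1$, and Lemma~\ref{lem:criterion} applies.

For $d=12$, put $\Lambda:=m(m+11)$. Then \eqref{eq:tau} reads
\[
\tau_3=\frac{-\Lambda(60-\Lambda)(102-\Lambda)}{448\cdot13^3}\equiv-\Lambda^3\equiv-m(m-1)\pmod3 .
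\]
The last expression is congruent to $0$ or $1$. So $1+\sum_k\tau_k$ is congruent to $1$ or $2$ modulo $3$, and Lemma~\ref{lem:criterion} applies again.

\subsubsection{The case $d=2$}
Write $m=2a+\delta$ with $\delta\in\{0,1\}$. From \eqref{eq:hyp}, using Euler's transformation when $\delta=1$,
\[
G_m(x)=x^\delta\,{}_2F_1(-a,\,a+\delta+\tfrac12;\,1;\,1-x^2).
\]
Set $x^2=1/3$ and divide this finite sum by its last term. We find that $\lambda_m$ is a non-zero multiple of $\sum_{i=0}^as_i$, where
\[
s_i:=\frac{(-3)^i\binom ai^2\,i!}{(2m-1)(2m-3)\cdots(2m+1-2i)},\qquad
\frac{s_{i+1}}{s_i}=\frac{-3(a-i)^2}{(i+1)(2m-1-2i)} .
\]
We work in the $2$-adic integers. If $a$ is even, then $s_0=1$ and every other $s_i$ is even, so the sum is non-zero.

Let $a=2b+1$, and group the terms into pairs $s_i+s_{i+1}$ with $i$ even. For such $i$ the ratio $s_{i+1}/s_i$ is a unit, so
\begin{equation}\label{eq:pair}
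v(s_i+s_{i+1})\ge v(s_i)+1 .
\end{equation}
If $m$ is odd, then $s_0+s_1=1-3a^2/(2m-1)\equiv2\pmod4$. Every later pair is divisible by $4$, by \eqref{eq:pair} and the factor $i!$ in $s_i$. Again the sum is non-zero.

Finally let $m=2a$, so that $b\ge1$ because $m\ne2$. Direct calculation gives
\[
s_0+s_1=-\frac{4b(3b+1)}{4a-1},\qquad
s_2+s_3=-\frac{36a^2b^2(2b^2-6b+1)}{(4a-1)(4a-3)(4a-5)} .
\]
Hence $(s_0+s_1+s_2+s_3)/(4b)\equiv(3b+1)+b\equiv1\pmod2$. For $i\ge4$, the integer $\binom ai\,i!$ is divisible by $(a-1)(a-3)=4b(b-1)$. By \eqref{eq:pair}, each remaining pair is divisible by $8b$. The whole sum is therefore $4b$ times a unit, and is non-zero. \qed

\begin{thebibliography}{}
\bibitem[Axler et al.(2001)]{axler2001}
Axler, S., Bourdon, P. and Ramey, W. (2001). \emph{Harmonic Function Theory}, 2nd ed. Springer, New York.

\bibitem[Bondesson(1983)]{bondesson1983}
Bondesson, L. (1983). When is the $t$-statistic $t$-distributed? \emph{Sankhy\=a Ser. A} \textbf{45} 338--345.

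\bibitem[Efron(1969)]{efron1969}
Efron, B. (1969). Student's $t$-test under symmetry conditions. \emph{J. Amer. Statist. Assoc.} \textbf{64} 1278--1302.

\bibitem[Frisch(1967)]{frisch1967}
Frisch, J. (1967). Points de platitude d'un morphisme d'espaces analytiques complexes. \emph{Invent. Math.} \textbf{4} 118--138.

\bibitem[Gayen(1949)]{gayen1949}
Gayen, A. K. (1949). The distribution of `Student's' $t$ in random samples of any size drawn from non-normal universes. \emph{Biometrika} \textbf{36} 353--369.

\bibitem[Gin\'e et al.(1997)]{gine1997}
Gin\'e, E., G\"otze, F. and Mason, D. M. (1997). When is the Student $t$-statistic asymptotically standard normal? \emph{Ann. Probab.} \textbf{25} 1514--1531.

\bibitem[Hotelling(1961)]{hotelling1961}
Hotelling, H. (1961). The behavior of some standard statistical tests under nonstandard conditions. In \emph{Proc. Fourth Berkeley Symp. Math. Statist. Probab.} \textbf{1} 319--359.

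\bibitem[Kotlarski(1966)]{kotlarski1966}
Kotlarski, I. (1966). On characterizing the normal distribution by Student's law. \emph{Biometrika} \textbf{53} 603--606.

\bibitem[{\L}ojasiewicz(1965)]{lojasiewicz1965}
{\L}ojasiewicz, S. (1965). \emph{Ensembles semi-analytiques}. Institut des Hautes \'Etudes Scientifiques, Bures-sur-Yvette.

\bibitem[Mangoubi and Weller Weiser(2019)]{mangoubi2019}
Mangoubi, D. and Weller Weiser, A. (2019). Harmonic functions vanishing on a cone. \emph{Israel J. Math.} \textbf{230} 563--581.

\bibitem[Mauldon(1956)]{mauldon1956}
Mauldon, J. G. (1956). Characterizing properties of statistical distributions. \emph{Quart. J. Math.} \textbf{7} 155--160.

\bibitem[Schneider(1969)]{schneider1969}
Schneider, R. (1969). Functions on a sphere with vanishing integrals over certain subspheres. \emph{J. Math. Anal. Appl.} \textbf{26} 381--384.

\bibitem[Ungar(1954)]{ungar1954}
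Ungar, P. (1954). Freak theorem about functions on a sphere. \emph{J. London Math. Soc.} \textbf{29} 100--103.
\end{thebibliography}

\end{document}
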